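# Smooth subvarieties of Grassmannians whose class is a multiple of a Schubert class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every complex Grassmannian, all smooth subvarieties whose homology class is a multiple of a Schubert class. As a consequence we determine exactly which Schubert classes are represented by a smooth subvariety, and which have a positive multiple that is. This settles, for all Grassmannians, the smoothability problem that motivated Bryant's study of extremal cycles.

## 1. Introduction

Varieties are complex, projective and irreducible. A subvariety of a Grassmannian is *extremal* if its class is a positive multiple rσ of a Schubert class σ.

### Previous results

Hartshorne, Rees and Thomas [HRT] showed that σ₂ in G(3,6) has no smooth representative. Walters [Wa] and Bryant [Br] showed that extremal varieties satisfy first-order differential equations. Bryant solved these equations in dimension at most 3, in codimension 2, and for some further families of classes. He deduced, for example, that no multiple of σ₂ in G(k,n) has a smooth representative when k ≥ 2 and n−k ≥ 3.

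The strongest later results that I know of are the following.

* Hong [Ho], Robles–The [RT] and Robles [Ro] determined the *Schur rigid* classes, those whose multiples are represented only by sums of Schubert varieties. Coskun and Robles [CR] showed that for every other class, every positive multiple has an irreducible representative.
* Coskun [Co] determined the classes σ represented only by Schubert varieties. He also gave a combinatorial criterion excluding smooth representatives of most classes σ themselves (r = 1). This is a partial classification of the smoothable classes; see the introduction of [LSY].
* Recent work treats rigidity in other homogeneous spaces [HM, LSY, DL] and irreducible representatives of other classes [CRo].

These results do not describe the smooth representatives of a general non-rigid ray, or decide whether any exist. We do both.

### Notation

Let dim V = n and G = G(k,V). The points of a subvariety X ⊂ G are its *members*. For A ⊂ E ⊂ V, put [A,E] = {Λ ∈ G : A ⊂ Λ ⊂ E}.

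We index Schubert classes by words w in the letters 0 and 1, of length n, with ones in positions a₁ < … < a_k. The class σ_w is that of

Ω_w = {Λ : dim(Λ ∩ F_{a_i}) ≥ i for all i},

where F_• is a complete flag. Let μ_i = a_i − i be the number of zeros before the i-th one. Then dim Ω_w = Σμ_i, and the usual partition is λ_i = n−k−μ_i. We say that X has *type w* if [X] = rσ_w with r > 0. Exponents in words denote repetition.

Two operations preserve smoothness and extremality.

* *Duality.* The variety X^⊥ ⊂ G(n−k,V\*) of annihilators has type w^⊥, obtained by reversing w and exchanging 0 and 1.
* *Inclusion.* Embedding a Grassmannian in a larger one as [A,E] changes w into 1^{dim A} w 0^{codim E}.

Call X *standard* if it arises by these operations from a variety in the following table.

| | Subvariety of G(k,V) | Type | r |
|---|---|---|---|
| (1) | G(k,V) | 0^{n−k}1^k | 1 |
| (2) | a smooth hypersurface | 0^{n−k−1}101^{k−1} | degree |
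| (3a) | a smooth curve | 1^{k−1}010^{n−k−1} | degree |
| (3b) | a smooth p-fold in G(1,V) | 0^p10^{n−p−1} | degree |
| (4) | IG(k,V), 3 ≤ k ≤ n/2 | 0^{n−2k}(01)^k | 1 |
| (5) | OG(k,V), 2 ≤ k ≤ n/2 | 0^{n−2k}(10)^k | 2^k (2^{k−1} if n = 2k) |
| (6) | a scroll, 2 ≤ k < e < n | 0^{e−k}1^{k−1}010^{n−e−1} | deg 𝓔\* |
| (7) | a spinor scroll, ρ ≥ 1, m ≥ 3 | 01^ρ(01)^{m−1}0 | 2^{m−1} |

The last four entries are defined as follows.

* IG(k,V) consists of the k-planes isotropic for a skew form whose radical has dimension at most 1.
* OG(k,V) consists of the k-planes isotropic for a nondegenerate symmetric form. If n = 2k we take one component, a *spinor variety*.
* A *scroll* is a Grassmann bundle G(k,𝓔), where 𝓔 ⊂ V⊗O_C is a subbundle of rank e on a smooth curve C, such that G(k,𝓔) → G is an embedding.
* For a *spinor scroll*, V = R⊕U with dim R = ρ and dim U = 2m. Its members are all hyperplanes in the spaces R⊕L, for L ∈ OG(m,U).

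### Results

**Theorem.** *A smooth subvariety of a Grassmannian is extremal if and only if it is standard.*

Write w = 1^c w° 0^d, where the *core* w° is empty or begins with 0 and ends with 1.

**Corollary.**

**(a)** *The class σ_w is represented by a smooth subvariety if and only if w° is empty, or*

w° = 0^p(10)^t1^q, *with p,q ≥ 1, and with t ≤ 1 or min(p,q) = 1.*

**(b)** *Some positive multiple of σ_w is represented by a smooth subvariety if and only if either (a) applies, or one of w, w^⊥ satisfies one of these conditions:*

* (i) w° = 0^p1^j01, *with j ≥ 2 and d ≥ p ≥ 1;*
* (ii) w° = 01^j(01)^s, *with j,s ≥ 2 and d ≥ 1.*

**(c)** *In case (ii), rσ_w is the class of a smooth irreducible subvariety exactly when r = 2^s.*

Here are three consequences in partition notation.

* If 2 ≤ t ≤ min(k,n−k)−2, no multiple of the staircase class σ_{t,t−1,…,1} has a smooth representative, although every multiple has an irreducible one by [CR]. The first case is σ_{2,1} in G(4,8).
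* For 3 ≤ k ≤ n/2, a smooth variety with class proportional to [IG(k,V)] is a translate of IG(k,V).
* In G(4,8), the class rσ_{3,3,2,1} has a smooth irreducible representative only for r = 4.

Most varieties in the table are classical, and the case dim X ≤ 3 of the Theorem follows from [Br]. Part (a) overlaps with Coskun's criterion and completes it. What is new is the completeness of the table in all dimensions and for all r, and the resulting necessary and sufficient conditions. Singular extremal varieties and the other Hermitian symmetric spaces are not classified here.

The proof is an induction on dimension. It uses the fact that on a smooth variety Bryant's tangent condition holds at *every* point, including the most special ones.

## 2. The standard varieties

The varieties IG and OG are zero loci of transverse sections of ∧²S\* and Sym²S\*, where S is the tautological bundle. For odd symplectic Grassmannians see [Mi]. The top Chern classes of these bundles are σ_{k−1,…,1} and 2^kσ_{k,…,1}. When n = 2k, the two orthogonal components are GL(V)-translates of each other. This gives rows (4) and (5).

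For e > k, let Φ: H_\*(G(e,V)) → H_\*(G(k,V)) be the correspondence given by the flag variety. Then

Φ(σ_{1^{e−k}v}) = σ_{0^{e−k}v}.  (2.1)

Indeed, every member E of the first Schubert variety contains F_{e−k}, and a general k-plane Λ ⊂ E satisfies E = F_{e−k}⊕Λ. So the Grassmann bundle maps birationally onto the second Schubert variety. Formula (2.1) gives the classes in rows (6) and (7).

For a curve of subspaces E_t, let Ė_t: E_t → V/E_t be the derivative. The map G(k,𝓔) → G is an embedding exactly when all the spaces E_s∩E_t (s ≠ t) and ker Ė_t have dimension less than k. This forces n−e−1 ≥ e−k. It also forces r ≥ 2, since the members of a pencil share an (e−1)-plane. Conversely, if n−e−1 ≥ e−k, a scroll is given by

E_t = ℂ^{k−1} ⊕ (ℂ^{e−k+1}⊗t),  t ∈ P(ℂ²).

Distinct members of a spinor variety meet in codimension at least 2. Its nonzero tangent vectors are skew forms, so they have rank at least 2. By the same criterion, the projective bundle in row (7) is embedded.

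Thus all standard varieties are smooth and extremal. Given the Theorem, the Corollary is read off from the table. Rows (1)–(5), scrolls with k = 2, and spinor scrolls with ρ = 1 have cores as in (a). All those cores occur with r = 1, by rows (1), (2), (4) and duality. The remaining scrolls and spinor scrolls have r ≥ 2 and give (i) and (ii). A core as in (ii) occurs only in row (7).

We record three further facts for the induction.

**(S1)** *A standard variety whose type begins with 0 and ends with 1 is G, a hypersurface, IG, or the dual of an IG. If k ≥ 2 and the type does not end in 11, then the type is 0^p(10)^{k−1}1 with p ≥ 1, and for k ≥ 3 the variety is IG(k,V).*

This follows from the table. The dual of an IG has type (01)^j1^i, and for i = 0 it is again a Lagrangian Grassmannian.

Call two members *adjacent* if they meet in codimension 1.

**(S2)** *A standard variety with no adjacent members is a point, a curve, or a spinor variety in a sub-Grassmannian.*

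For a hypersurface of dimension at least 2, intersect it with a plane contained in the Grassmannian. In the other cases adjacent members are evident.

Call X *nondegenerate* if its members span V and have zero intersection. Put

Y(X) = ⋃_{Λ∈X} PΛ ⊂ PV.

**(S3)** *Let X be standard and nondegenerate, with k ≥ 2, and suppose its type begins and ends with 0. Then the embedded tangent space of Y(X) is not constant along a general member.*

By the table, X is one of (5), (6), (7). In cases (5) and (7), Y(X) is a quadric with tangent hyperplane z^⊥ at z. A general member has dimension at least 2 modulo the radical, so z^⊥ varies along it. In case (6), the tangent space at a general z ∈ E_t is E_t + ℂĖ_t(z). Constancy would give rank Ė_t ≤ 1. Then dim ker Ė_t ≥ k, which is impossible.

## 3. Tools

We use Kleiman transversality and generic smoothness freely. Effective classes are nonnegative combinations of Schubert classes. Hence each component of an effective cycle of class rσ_w has type w. We also use the following classical result.

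**Segre's theorem** ([Se]; see [Rg]). *Suppose a nonlinear variety Y of dimension e ≥ 2 contains a family of lines of dimension at least 2e−3. Then Y is a quadric hypersurface in its span, or the union of a one-parameter family of linear spaces P^{e−1}.*

For k ≥ 2, define the *gap* of w to be b = μ_k − μ_{k−1}. It is the number of zeros between the last two ones.

Slicing arguments like the next one are familiar in this subject; compare [Co, LSY].

**Lemma 1.** *Let X be smooth of type w, and let Y = Y(X). Then dim Y = a_k−1. For general y ∈ Y, the scheme*

X_y = {Λ/y : y ⊂ Λ ∈ X} ⊂ G(k−1,V/y)

*is smooth, and the type of each component is w with its last 1 deleted.*

*If k ≥ 2, the members of X in each component sweep out a cone with vertex y and codimension b in Y. In particular, Y is linear if b = 0.*

*Proof.* Let K ⊂ V be general of codimension c, and let Z = {Λ : Λ∩K ≠ 0}. By Kleiman transversality, X meets Z exactly when Ω_w does, that is, when c ≤ a_k−1. This gives dim Y.

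Take c = a_k−1, and let w⁻ be w with its last 1 deleted. Then Ω_w∩Z is a Schubert variety of type 1w⁻. The set X∩Z is the union of the sets X∩[y,V], over the finitely many points y ∈ Y∩PK, and these are general points of Y. So the components of X_y have type w⁻. Smoothness is generic smoothness of P(S|_X) → Y.

Applying the dimension formula to a component shows that its cone has dimension a_{k−1} = dim Y − b. If b = 0, then Y is a cone with vertex at its general point, so it is linear. ∎

We also use the dual of Lemma 1, which has two parts.

* If H is a general hyperplane containing a general member, then X∩G(k,H) is smooth. The type of each component is w with its first 0 deleted.
* If w begins with 1^c00, then all members contain a fixed c-plane.

At Λ ∈ X, write Q = V/Λ and T = T_ΛX ⊂ Hom(Λ,Q).

**Lemma 2.** *Let X be smooth of type w and of positive dimension. The following hold at every Λ ∈ X.*

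**(a)** *If K ⊂ Q has codimension μ_k−1, then T∩Hom(Λ,K) ≠ 0.*

**(b)** *If k ≥ 2 and b ≥ 1, then T contains no subspace Hom(Λ/A,Q) with dim Λ/A ≥ 2.*

**(c)** *If Y(X) is a nonlinear cone, then PΛ is not contained in its vertex.*

*Proof.* Choose bases e_i of Λ and f_j of Q, and put

T_w = span{e_i\*⊗f_j : j ≤ μ_i}.

Let I_w be the span of the GL(Λ)×GL(Q)-translates of the line det T_w. The exterior algebra of Hom(Λ,Q) is the direct sum of the spaces I_w. By [Br, §2.7], which rests on the positivity of Kostant's invariant forms, a variety of type w satisfies det T ⊂ I_w at every smooth point.

Every translate of T_w contains a space α⊗Q₀ with dim Q₀ = μ_k, so it meets Hom(Λ,K) nontrivially. Hence the map on exterior powers induced by Hom(Λ,Q) → Hom(Λ,Q/K) kills I_w. This proves (a).

The orbit closure of T contains a Borel-fixed subspace. The Borel-fixed subspaces are the T_v, and the condition det T_v ⊂ I_w forces v = w. Therefore every closed invariant property of T also holds for T_w.

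Containing some Hom(Λ/A,Q) with dim Λ/A = 2 is such a property. For T_w it implies μ_{k−1} = n−k, hence b = 0. This proves (b).

The property "dim T(z) < μ_k for all z ∈ Λ" is also closed and invariant, and it fails for T_w. So for general z ∈ PΛ, the map P(S|_X) → PV has rank at least k−1+μ_k = dim Y at (Λ,z). By the constant rank theorem, Y contains a manifold germ of dimension dim Y at z.

Suppose z lies in the vertex. Then the Euler vector field centred at z is tangent to this germ, so the germ is linear. Thus Y is linear. This proves (c). ∎

Let N_Λ ⊂ Hom(Q,Λ) be the annihilator of T under the trace pairing. We regard it as a subspace of End(V). The next lemma is a Grassmannian form of the classical linearity of contact loci.

**Lemma 3.** *Let X be smooth and let Λ ∈ X be general. Suppose A ⊂ Λ ⊂ E, and every element of N_Λ kills E and has image in A. Then [A,E] ⊂ X, and N_{Λ'} = N_Λ for every Λ' ∈ [A,E].*

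*Proof.* We have T\*G = {(Λ,ξ) : im ξ ⊂ Λ ⊂ ker ξ}, with moment map (Λ,ξ) ↦ ξ. The pairs with ξ of a given rank form one GL(V)-orbit. Let 𝒪 be the orbit containing a dense open subset of the conormal bundle 𝒩 of X.

At p ∈ 𝒩∩𝒪 we have T_p𝒩 ⊂ T_p𝒪. Since 𝒩 is Lagrangian, (T_p𝒪)^⊥ ⊂ T_p𝒩. But (T_p𝒪)^⊥ is the kernel of the differential of the moment map. So the closed submanifold 𝒩∩𝒪 of 𝒪 is a union of the connected fibres [im ξ, ker ξ]×{ξ}.

Apply this to a general ξ ∈ N_Λ. It gives [A,E] ⊂ X and N_Λ ⊂ N_{Λ'}. These two spaces have the same dimension. ∎

## 4. Two recognition lemmas

**Lemma 4.** *Let X be smooth, extremal and nondegenerate, with k ≥ 2 and b = 1. Suppose its members are isotropic for a bilinear form B with radical R, and that dim Λ/(Λ∩R) ≥ 2 for general Λ ∈ X. Assume one of the following:*

* *B is skew and a_k = n;*
* *B is symmetric of rank at least 5 and a_k = n−1.*

*Then X is standard.*

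*Proof.* Write V = R⊕U and ρ = dim R. Let Γ be Sp(U)⋉Hom(U,R) or SO(U)⋉Hom(U,R). It acts on V by isometries fixing R pointwise.

*X is Γ-invariant.* Let Λ be general.

In the skew case, for general v ∈ V, Lemma 2(a) gives a nonzero α⊗v ∈ T. Differentiating the isotropy condition gives α∧B(v,·)|_Λ = 0. Hence B(v,·)⊗v ∈ T.

In the symmetric case, for general v₁,v₂ ∈ V, it gives a nonzero α₁⊗v₁+α₂⊗v₂ ∈ T. Differentiating gives α₁B(v₁,·)+α₂B(v₂,·) = 0 in Sym²Λ\*. The forms B(v_i,·)|_Λ are independent, so

B(v₂,·)⊗v₁ − B(v₁,·)⊗v₂ ∈ T.

In both cases these endomorphisms span Lie Γ. Since Γ is connected, X is invariant.

For Λ ∈ X put A = Λ∩R and L = (R+Λ)∩U. The Hom(U,R)-orbit of Λ consists of all k-planes with the same A and L. It is dense in [A,R⊕L], so [A,R⊕L] ⊂ X.

*We have ρ < k.* Otherwise take Λ general and choose Λ₀ ∈ [A,R] ⊂ X. Then T_{Λ₀}X contains Hom(Λ₀/A,(R⊕L)/Λ₀). The group Γ fixes Λ₀ pointwise, and the translates of L span U modulo R. So T_{Λ₀}X contains Hom(Λ₀/A,V/Λ₀), contradicting Lemma 2(b).

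If ρ = 0, Witt's theorem shows that X is OG, IG, or a hyperplane section of G(2,V). So assume 0 < ρ < k.

Choose an isotropic L₀ ⊂ U of dimension k−ρ. It is not maximal, because some member does not contain R. Split U = L₀⊕U₀⊕L₀', with L₀' isotropic and dual to L₀, and U₀ orthogonal to both. Put

Z = {φ ∈ Hom(R,U₀) : graph(φ)⊕L₀ ∈ X}.

Every Γ-orbit in X meets Z. To see this, move L so that L = L₀⊕L₁ with L₁ ⊂ U₀, and take φ with kernel A and image L₁. Also Z is a closed cone, since rescaling φ preserves its kernel and image.

Let ℂ\* ⊂ Γ act with weights 0, 1, 0, −1 on R, L₀, U₀, L₀'. In the affine chart Hom(R⊕L₀, U₀⊕L₀') of G, its fixed locus on X is exactly Z. So Z is smooth. Being a cone, it is a linear subspace.

The subspace Z is invariant under Sp(U₀) or SO(U₀). Its elements have isotropic images. By nondegeneracy they have no common kernel.

If U₀ is an irreducible representation, it follows that Z = Hom(R,U₀). Isotropy of all images forces B to be skew and ρ = 1. Then X consists of all isotropic k-planes, so it is standard.

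Otherwise B is symmetric and U₀ = ℓ₊⊕ℓ₋ is a sum of two isotropic lines. Then Z = (A₊⊗ℓ₊)⊕(A₋⊗ℓ₋) with A_± ⊂ R\*. Isotropy forces one summand to vanish, so we may take Z = Hom(R,ℓ₊). Then X = ΓZ is a spinor scroll. ∎

**Lemma 5.** *Let X be smooth and extremal, with 2 ≤ k ≤ n−2 and b ≥ 1. Assume the Theorem in dimensions below dim X. Suppose a general member contains a (k−1)-plane W with [W,V] ⊂ X. Then X is standard.*

*Proof.* Let X' = {W ∈ G(k−1,V) : [W,V] ⊂ X}. The projective bundle over X' with fibres [W,V] maps onto X.

This map is injective. Indeed, two distinct W,W' ∈ X' inside Λ would give Hom(Λ/(W∩W'),Q) ⊂ T, contradicting Lemma 2(b). Since X is normal, the map is an isomorphism. So X' is smooth and irreducible, and has no adjacent members.

If Y(X') = PV, then every 2-plane lies in a member of X. By Lemma 1 this gives b = 0, a contradiction. So X' misses the locus of planes through a general point, and only words ending in 0 occur in [X'].

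By the dual of (2.1), [X] is obtained from [X'] by changing the last letter of each word to 1. Hence X' is extremal, and so standard by hypothesis.

Now apply (S2). If X' is a point, X is a projective space. If X' is a curve, X^⊥ is a scroll. Otherwise the annihilators of the members of X' are the spaces R⊕L, with R fixed and L in a spinor variety OG(m,U), m ≥ 3. Then X^⊥ is a spinor scroll, or OG(m−1,U) if R = 0, inside a sub-Grassmannian. ∎

## 5. Proof of the Theorem

Let X be smooth of type w. We show by induction on dim X that X is standard. Passing to a sub-Grassmannian, we may assume X is nondegenerate. By rows (1)–(3) we may also assume

2 ≤ k ≤ n−2,  dim X ≥ 2,  codim X ≥ 2.

These assumptions are preserved by duality. Put Y = Y(X). If Y ≠ PV, then Y is nonlinear.

### Step 1. The case b ≥ 2

Take Λ ∈ X general, and take a general E ⊃ Λ of codimension μ_k−2 in V. Apply the dual of Lemma 1 a total of μ_k−2 times. The component of X∩G(k,E) through Λ has tangent space T∩Hom(Λ,E/Λ). Since μ_{k−1} ≤ μ_k−2, its type is 1^{k−1}0010^{n−a_k}.

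This component is therefore a surface whose members contain a fixed (k−1)-plane W_E. Thus

T∩Hom(Λ,E/Λ) = Hom(Λ/W_E, K_E),  with dim K_E = 2.

If E and E' form a general adjacent pair, then K_E meets E'/Λ nontrivially, so W_E = W_{E'}. A rational map on a Grassmannian that is constant on general lines is constant. Hence W = W_E does not depend on E.

So X∩[W,V] meets a general linear subspace of [W,V] of codimension μ_k−2 through Λ in a surface. It therefore has a component of dimension at least μ_k. The members of this component sweep out a cone with vertex PW, of dimension at least k−1+μ_k = dim Y.

This cone must be Y. Consequently X contains every k-plane Λ' ⊃ W with PΛ' ⊂ Y.

If Y were nonlinear, Lemma 2(c) would force its vertex to be exactly PW. Then W would be independent of Λ, contradicting nondegeneracy. So Y = PV and [W,V] ⊂ X. Lemma 5 applies.

### Step 2. The case b ≤ 1 and Y ≠ PV

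By Lemma 1, b = 1. Put e = dim Y = a_k−1. A general y ∈ Y is the vertex of an (e−1)-dimensional cone in Y. So Y contains a family of lines of dimension at least 2e−3, and Segre's theorem applies.

Suppose first that Y is a quadric of rank at least 5, with radical R. Then a_k = n−1. If dim Λ/(Λ∩R) ≤ 1 for all members, the members through a general y would lie in R+y. This is impossible, because dim(R+y) ≤ n−4, while those members sweep out a cone of projective dimension n−3. So Lemma 4 applies.

In all remaining cases, including quadrics of rank at most 4, Y is covered by linear spaces P^{e−1}. We show that X is a scroll.

*A morphism to a curve.* At a general y ∈ Y, choose a nonzero quadric in the second fundamental form. It vanishes on the directions of all lines in Y through y. In particular it vanishes on a hyperplane, so it is a product of two linear forms. Hence Y contains at most two irreducible (e−1)-dimensional cones with vertex y, and they are linear.

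By Lemma 1, a general pair y ⊂ Λ therefore determines an e-plane E ⊃ Λ with PE ⊂ Y. These e-planes cover Y, with at most two through a general point. So they form an irreducible curve {E_t}.

A member lying in infinitely many E_t would lie in all of them, hence in the vertex of Y. Lemma 2(c) excludes this. So E depends only on Λ, and the graph of Λ ↦ E is finite over X. By Zariski's main theorem, Λ ↦ E is a morphism.

Stein factorization gives a morphism X → C onto a smooth curve, and a rank e subbundle 𝓔 ⊂ V⊗O_C. A general fibre X_t ⊂ G(k,E_t) is smooth and irreducible, of dimension dim X−1 > 0. In particular e > k.

*The fibres.* Fix general s,t ∈ C and put F = E_s∩E_t. Let K be any common complement of E_s and E_t in V. Projection from K is a rational map from X to G(k,V/K), and it embeds both X_s and X_t.

Since e−k = μ_k−1, Lemma 2(a) shows that its differential is nowhere injective. The closure of its image is thus irreducible of dimension at most dim X−1. So X_s and X_t have the same image.

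Every isomorphism g: E_t → E_s fixing F pointwise is projection along such a K. Indeed, take K to be the sum of {v−gv : v ∈ E_t} and a complement of E_s+E_t. Hence gX_t = X_s for every such g.

It follows that X_t is invariant under all automorphisms of E_t fixing F pointwise. Taking orbit closures gives

[Λ∩F, E_t] ⊂ X_t  for every Λ ∈ X_t.  (5.1)

If dim F ≥ k, then X_t has a member inside F. That member also lies in gX_t = X_s, which is impossible. So dim F < k.

Choose Λ₀ ∈ [F,E_t], and let A = ⋂_{Λ∈X_t}(Λ∩F). By (5.1), Λ₀ ∈ X_t and

T_{Λ₀}X_t ⊃ Σ_Λ Hom(Λ₀/(Λ∩F), E_t/Λ₀) = Hom(Λ₀/A, E_t/Λ₀).

Since X_t is smooth and contained in [A,E_t], we get X_t = [A,E_t]. Then also X_s = [A,E_s].

Now A is the intersection of the members of X_t, so it does not depend on s. Varying s and using nondegeneracy gives A = 0. The closed embedding X → G(k,𝓔) is therefore surjective, and X is a scroll.

### The remaining words

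Apply Steps 1 and 2 to both X and X^⊥. We may now assume that w begins with 00 or 010, and ends with 11 or 101. In particular Y = PV.

Suppose that w ends in 101. Let D ⊂ G(2,V) be the variety of 2-planes contained in members of X. For general y, the slice D_y ⊂ P(V/y) is the union of the Y(X'), where X' runs over the components of X_y. By Lemma 1 these are hypersurfaces, so D is a hypersurface. Since codim X ≥ 2, we have k ≥ 3.

For a general pair ℓ ⊂ Λ, with ℓ ∈ D and Λ ∈ X, let ξ_ℓ ∈ Hom(V/ℓ,ℓ) span the conormal line of D. Generic smoothness of G(2,S|_X) → D gives

ℂξ_ℓ = N_Λ ∩ Hom(Q,ℓ).

The general ξ_ℓ has rank 1 or 2. This is the classical distinction between special and non-special line complexes.

By Lemma 2(a), for each nonzero κ ∈ Q there is a nonzero α_κ ∈ Λ\* with α_κ⊗κ ∈ T. Pairing with ξ_ℓ gives

α_κ(ξ_ℓ(κ)) = 0.  (5.2)

### Step 3. The word ends in 101 and ξ_ℓ has rank 2

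Fix a general Λ and a general y ∈ Λ. For general v ∈ Λ write

ξ_{⟨y,v⟩} = θ_v⊗y + η_v⊗v,

with θ_v,η_v ∈ Q\* independent. The tangent hyperplane of D_y at v is defined by η_v.

Take κ ∈ ker η_v with θ_v(κ) ≠ 0. By (5.2), α_κ(y) = 0. Applying (5.2) to ⟨y,v'⟩ then gives η_{v'}(κ)α_κ(v') = 0. So η_{v'}(κ) = 0 for general v'. Such vectors κ span ker η_v, so η_{v'} is proportional to η_v. Thus *the tangent hyperplane of D_y is constant along P(Λ/y).*

Write w = w'01. A component X' of X_y has type w'0, and is standard by induction. If Y(X') were not a hyperplane, X' would be nondegenerate, since its type begins with 0. This would contradict (S3). So the members of X' lie in a hyperplane of V/y. There X' has type w', which begins with 0 and ends with 1.

The word w' does not end in 11. If it did, Lemma 1 would show that the members of X containing a general ℓ ∈ D span at least a hyperplane of V. But all such members lie in ker ξ_ℓ, which has codimension 2.

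By (S1), w' = 0^p(10)^{k−2}1 with p ≥ 1, so n−k ≥ k. Each component of X_y then has class proportional to σ_λ in G(k−1,n−1), with λ = (k−1,…,1). Since λ_i+λ_{k−i} = k ≤ n−k for all i, we have σ_λ² ≠ 0. So any two components meet. As X_y is smooth, it is irreducible.

Therefore D_y is a single hyperplane. A general line in G(2,V) thus meets D once, and does so transversally by Kleiman's theorem. So D is a Plücker hyperplane section, consisting of the 2-planes isotropic for a skew form B.

All members of X are isotropic for B. Up to scale,

ξ_{⟨y,v⟩} = B(v,·)⊗y − B(y,·)⊗v.

Rank 2 therefore means that ⟨y,v⟩ meets the radical trivially. Lemma 4 applies.

### Step 4. The word ends in 101 and ξ_ℓ has rank 1

For general Λ write ξ_ℓ = η_ℓ⊗z_ℓ, and let W ⊂ Λ be the span of the vectors z_ℓ. Since W meets a general 2-plane of Λ, it has codimension at most 1. By (5.2), W ⊂ ker α_κ for general κ. So W is a hyperplane and

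Hom(Λ/W,Q) ⊂ T_ΛX.  (5.3)

The existence of a hyperplane W satisfying (5.3) is a closed condition, so it holds at every Λ ∈ X. By Lemma 2(b), W is unique, and it equals the sum of the images of the elements of N_Λ. The graph of Λ ↦ W is closed and X is normal. So W: X → G(k−1,V) is a morphism.

*Suppose that w begins with 00.* For a general hyperplane H, each component of X∩G(k,H) has a type beginning with 0 and ending in 101. By induction and (S1), it is IG(k,H) for some skew form ω. By (5.3), its tangent space at Λ contains Hom(Λ/W,H/Λ).

But α⊗v is tangent to IG(k,H) only if α∧ω(v,·)|_Λ = 0. At a general Λ, the form ω(v,·)|_Λ ranges over all of Λ\* as v ranges over H. This is a contradiction.

*Suppose that w begins with 010.* Then w^⊥ ends in 101. By Step 3 we may assume that X^⊥ is also in the rank 1 case. So each Λ lies in a (k+1)-plane W⁺ killed by all of N_Λ.

By Lemma 3, for general Λ the line [W,W⁺] lies in X, and the conormal space is constant along it. Hence the morphism W is constant on this line.

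Regard W as a subbundle of S|_X, and put M = S/W. By (5.3), Hom(M,Q) is a subbundle of TX. Its elements vanish on W, so the differential of the morphism W restricts to a bundle map

Hom(M,Q) → Hom(W,M) ⊂ Hom(W,V/W).

On the line, W is trivial and M = O(−1). So the source Q(1) is globally generated, and the target is O(−1)^{⊕(k−1)}. The map therefore vanishes on the line.

Thus the general fibre of the morphism W has dimension at least n−k. It is contained in [W,V] ≅ P^{n−k}, so it equals [W,V]. Lemma 5 applies.

### Step 5. The word begins with 00 and ends with 11

By duality this is the only case left. We show that it cannot occur.

For general y, each component of X_y has codimension equal to codim X ≥ 2. Its type begins with 00 and ends with 1. By induction and (S1), it is IG(k−1,V/y), with k ≥ 4 and n ≥ 2k. Its class σ_{k−2,…,1} has nonzero square, so X_y is irreducible as in Step 3.

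Let D' ⊂ G(3,V) be the variety of 3-planes contained in members of X. Its slice at a general y is the variety of isotropic 2-planes, which is a hyperplane section of G(2,V/y). So D' is a hypersurface meeting a general line once. It is therefore defined by a 3-form Ψ ∈ ∧³V\*.

Fix a general y, split V = ℂy⊕V', and write

Ψ = y\*∧ω + Ψ',  with ω ∈ ∧²V'\* and Ψ' ∈ ∧³V'\*.

Then ω is the form defining X_y. Every isotropic 3-plane of V' lies in an isotropic (k−1)-plane, hence in a member of X. So Ψ' vanishes on all isotropic 3-planes.

On a symplectic space of dimension at least 2j, a j-form vanishing on all isotropic j-planes is divisible by the symplectic form. This holds because the isotropic decomposable j-vectors span the kernel of contraction with that form, which is irreducible [FH, Theorem 17.5].

If ω is nondegenerate, apply this to Ψ'. If ω has radical ℂκ, write Ψ' = κ\*∧β + Ψ₀, with β and Ψ₀ forms on a complement of κ, and apply it to β and Ψ₀. In both cases Ψ' = α∧ω for some α ∈ V'\*. Thus

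Ψ = (y\*+α)∧ω.

Let H = ker(y\*+α), which projects isomorphically onto V'. If a member Λ is not contained in H, then Ψ|_Λ = 0 says that Λ∩H is isotropic. Therefore

X ⊂ ⋃_{W∈IG(k−1,H)} [W,V].

The right side is irreducible, of dimension at most dim X_y + n−k = dim X. So equality holds.

Since dim H ≥ 2k−1, there is an isotropic k-plane Λ₀ ⊂ H. Then [W,V] ⊂ X for every hyperplane W ⊂ Λ₀. The tangent spaces at Λ₀ of these projective spaces span T_{Λ₀}G. This contradicts the smoothness of X ≠ G, and completes the proof of the Theorem. ∎
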